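\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A short proof of H\"older continuity of interfaces\\
for the scale-invariant Poisson stick soup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Teixeira and Ungaretti showed that, in the box-crossing regime of the
scale-invariant Poisson stick soup, the exploration paths of a box form a tight
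family whose limits are H\"older curves of dimension strictly between $1$ and
$2$. We give a short proof of their theorem in the whole regime. The probability
of $k$ traversals of an annulus is bounded, for all $k$ at once, by combining a
planar counting argument with a single Poisson exponential moment.

\vspace{0.5cm}\noindent {\it Keywords:} Continuum percolation; Poisson stick
soup; exploration paths; annulus crossings
\end{abstract}

\section{Introduction}
\label{sec:intro}

A percolation model describes a random medium through the connections it allows.
In the plane, much of the geometry of the medium is carried by the interfaces
between its occupied and empty parts. A first step towards a scaling limit is to
show that these interfaces remain curves as finer and finer details are
included. General references are \cite{grimmett} for lattice models and
\cite{meester} for models built on Poisson processes.

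This paper concerns the \textit{scale-invariant Poisson stick soup} (IPS)
studied by Teixeira and Ungaretti~\cite{TU}, who came to it from ellipses
percolation~\cite{ellipses}. A \textit{stick} is a closed segment, specified by
its center $z\in\RR^2$, its half-length or \textit{radius} $R>0$ and its
direction $V\in(-\pi/2,\pi/2]$. The IPS of intensity $u>0$ is the Poisson process
$\xi$ of sticks with intensity measure $u\mu$, where
\begin{equation*}
\mu := \mathrm{d}z\otimes 2R^{-3}\,\mathrm{d}R\otimes\tfrac1\pi\,\mathrm{d}V .
\end{equation*}
Its law is invariant under translations, rotations and homotheties.

The \textit{box-crossing property} holds at intensity $u$ if for every $k>0$ there
is $\delta=\delta(u,k)>0$ such that
\begin{equation}
\label{eq:box}
\delta\le\PP\biggl(\begin{array}{c}
\text{some curve in $[0,k]\times[0,1]$ joins the left and}\\
\text{right sides and crosses no stick of $\xi$}
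\end{array}\biggr)\le1-\delta .
\end{equation}
Here a curve may touch a stick, or slide along it, without crossing it
(Definition~\ref{defi:cross}). Let $\bar u$ be the supremum of the intensities
with this property. It is positive~\cite{NW,TU}.

Let $\xi_r$ consist of the sticks with $R\ge r$, and fix a box $B$ with sides
parallel to the axes. The \textit{exploration path} $\gamma_r$, written
$\gamma_r^0$ in~\cite{TU}, leaves the lower left corner of $B$ and follows the
outline of the sticks of $\xi_r$ attached to the bottom side, until it reaches
the top or the right side (Section~\ref{sub:paths}). Our aim is a simpler proof of
the main result of~\cite{TU}.

\begin{teo}[Teixeira and Ungaretti]
\label{teo:main}
For $u\in(0,\bar u)$ there is $c(u)>0$ such that the following holds in every
box. The laws of the paths $\gamma_r$, $r>0$, are tight. Every subsequential limit
as $r\to0$ is almost surely H\"older continuous, and its Hausdorff and upper box
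dimensions lie in $(1,2-c(u))$.
\end{teo}

We prove it in its quantitative form, Theorem~\ref{teo:precise}. As
in~\cite{TU}, the core of the matter is an estimate of the type that Aizenman and
Burchard~\cite{AB} call Hypothesis \textbf{H1}. Write
$D(z;l_1,l_2):=\{x;\ l_1<|x-z|<l_2\}$.

\begin{teo}[\textbf{H1} for exploration paths]
\label{teo:H1}
For $u\in(0,\bar u)$ there are $\eta\in(0,1)$ and $\Lambda>1$, depending only on
$u$, with the following property. For every box $B$ and all $r>0$, $z\in\RR^2$,
$0<l_1<l_2$ and $k\ge1$,
\begin{equation}
\label{eq:H1}
\PP\bigl(\text{$\gamma_r$ traverses $D(z;l_1,l_2)$ at least $k$ times}\bigr)
\le\Bigl(\Lambda\,\frac{l_1}{l_2}\Bigr)^{\eta k},
\end{equation}
provided that $k\ge3$ or that the annulus misses the bottom side of $B$.
\end{teo}

\begin{remark}
\label{rem:proviso}
Theorem~1.3 of \cite{TU} states such a bound without the proviso, but the proviso
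cannot be dropped. For fixed $r$, there is positive probability that no stick of
$\xi_r$ meets $B$. The path is then the bottom side, which traverses twice every
small annulus around its midpoint, however small $l_1/l_2$ is. This exception has
no effect on Theorem~\ref{teo:main}.
\end{remark}

\subsection{Previous results}
\label{sub:previous}

Nacu and Werner~\cite{NW} introduced a class of scale-invariant soups containing
the IPS and studied the dimension of their carpets. Their arm estimates in an
annulus involve only the curves contained in it, so disjoint annuli are
independent. An exploration path also follows sticks that span many scales, and
this is the difficulty addressed in~\cite{TU}.

The proof in~\cite{TU} has several stages. A covered one-arm estimate is obtained
by revealing a random sequence of annuli and dominating its gaps by independent
variables. Three topological properties of the path show that different arms can
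share only sticks meeting the inner circle twice, and the measure of these sticks
is computed. A second large deviation estimate finds a circle with few of them.
The BK inequality, extended to events that depend on sticks with distant centers,
then gives \textbf{H1}. The conclusion is drawn from Theorems~1.1 and~1.2
of~\cite{AB} and from a criterion of Basdevant, Blanc, Curien and
Singh~\cite{BBCS}.

The ingredients of our argument have close relatives for the Brownian loop soup.
The BK inequality is used to bound the number of crossing clusters by Sheffield
and Werner~\cite[Lemma~9.6]{SW}. Bai and Wan~\cite[Section~3]{BW} bound the
crossing components of an annulus by the clusters of small loops crossing a
thinner annulus, plus a contribution from large loops. Lemma~\ref{lema:count} is
a version of this for sticks. Closest to our probabilistic step is the work of
Aru, Bordereau, Rohde and Werness~\cite{ABRW}, who control crossings over many
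scales by treating clusters with the BK inequality and long loops with the Poisson
Laplace functional. Our passage from crossing bounds to H\"older exponents adapts
\cite[Section~2]{AB}. The lower bound on the dimension follows the plan
of~\cite{TU}, which is to block the path with circuits of sticks and
apply~\cite{BBCS}.

\subsection{Discussion and Idea of Proofs}
\label{sub:discussion}

Cut the annulus into $m$ deterministic shells of a large fixed ratio, and mark a
core of ratio $3$ in the middle of each. In the $j$-th shell, let $Y_j$ be the
number of disjoint crossings of the core by sticks contained in the shell. Let
$W_j$ count the sticks that meet the core and leave the shell.

\medskip\noindent
\textbf{Counting traversals.}
A connected piece of the covered set in an annulus carries at most two
traversals, one on each side. A stick meets an annulus in at most two segments.
Thus $k$ traversals force $Y_j+2W_j\ge n$ in \emph{every} shell, with $n$ about
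$k/2$.

\medskip\noindent
\textbf{Dependence between scales.}
The $Y_j$ are independent of each other and of $(W_1,\dots,W_m)$, and the BK
inequality gives $\PP(Y_j\ge y)\le p^y$ with $p<1$ independent of the ratio of the
shells. The probability of $k$ traversals is therefore at most
\begin{equation*}
p^{nm}\,\EE\bigl[p^{-2(W_1+\dots+W_m)}\bigr].
\end{equation*}
All the dependence is in this expectation, which is an explicit Poisson
exponential moment. For wide shells it is at most $p^{-m/2}$, so the bound decays
already for $n=1$. This is why we need no separate one-arm estimate, no random
choice of annuli or circles, and no analysis of sticks meeting a circle twice.

\medskip\noindent
\textbf{Results used without proof.}
We use the Harris and BK inequalities for Poisson processes, the continuity of
the $d$-variation of a path, and the criterion of~\cite{BBCS}. Each is stated
below. No lemma of~\cite{TU} is used. We also derive tightness directly instead of
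quoting~\cite{AB}, which takes care of the exception in
Remark~\ref{rem:proviso}.

\medskip\noindent
\textbf{Structure of the paper.}
Section~\ref{sec:intersection} bounds the exponential moment above.
Section~\ref{sec:paths} defines the exploration paths and contains the planar
arguments. Theorems~\ref{teo:H1} and~\ref{teo:main} are proved in
Section~\ref{sec:holder}.

\section{Some intersection events}
\label{sec:intersection}

Fix a center $z$. A stick \textit{joins the radii} $a<b$ if it meets both
$\{|x-z|\le a\}$ and $\{|x-z|\ge b\}$.

\begin{lema}
\label{lema:join}
If $b\ge2a$, the sticks joining the radii $a$ and $b$ have $\mu$-measure at most
$60a/b$.
\end{lema}

\begin{proof}
Such a stick has $R\ge(b-a)/2\ge b/4$. Given $R$ and $V$, its center lies in a
set of area $\pi a^2+4aR$. The measure is thus at most
\begin{equation*}
\int_{b/4}^\infty(\pi a^2+4aR)\,2R^{-3}\,\mathrm{d}R
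=16\pi\frac{a^2}{b^2}+32\frac ab\le60\frac ab .\qedhere
\end{equation*}
\end{proof}

The same integral, started at $r$, shows that almost surely only finitely many
sticks of $\xi_r$ meet a bounded set.

\begin{defi}
\label{defi:shell}
Let $M\ge6$. The \textit{shell} and the \textit{core} at scale $a>0$ are
\begin{equation*}
S(a):=D(z;a/M,aM)\qquad\text{and}\qquad A(a):=\{x;\ a\le|x-z|\le3a\}.
\end{equation*}
A stick is \textit{short} at scale $a$ if it is contained in $S(a)$. It is
\textit{long} at scale $a$ if it meets $A(a)$ and is not contained in $S(a)$. Let
$W(a)$ be the number of sticks of $\xi$ that are long at scale $a$. A path
\textit{across} $A(a)$ is a path in $A(a)$ joining its two boundary circles.
\end{defi}

\begin{lema}
\label{lema:moment}
Given $u>0$ and $p\in(0,1)$, there is $M\ge\max\{6,1/p\}$ such that, for all
$l>0$ and $m\ge1$, the scales $a_j:=lM^{2j-1}$ satisfy
\begin{equation*}
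\EE\bigl[p^{-2(W(a_1)+\dots+W(a_m))}\bigr]\le p^{-m/2}.
\end{equation*}
\end{lema}

\begin{proof}
Let $N(s)$ be the number of $j\le m$ such that the stick $s$ is long at scale
$a_j$. We claim that $\mu(N\ge i)\le240\,mM^{-i}$ for every $i\ge1$. If
$N(s)\ge1$, then for some $j$ the stick joins the radii $a_j/M$ and $a_j$, or the
radii $3a_j$ and $Ma_j$. If $N(s)\ge i\ge2$, it meets two cores whose indices
differ by at least $i-1$. Since $2(i-1)\ge i$, it then joins the radii $3a_j$ and
$M^ia_j$ for some $j$. In both cases the claim follows from
Lemma~\ref{lema:join} by summing over $j$.

Now $\sum_jW(a_j)=\sum_iiP_i$, where $P_i$ counts the sticks of $\xi$ with $N=i$.
The $P_i$ are independent Poisson variables, so the expectation equals
\begin{equation*}
\exp\Bigl(u\sum_{i\ge1}(p^{-2i}-1)\,\mu(N=i)\Bigr)
\le\exp\Bigl(240\,um\sum_{i\ge1}(p^2M)^{-i}\Bigr).
\end{equation*}
Choose $M$ so large that
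$240\,u\sum_{i\ge1}(p^2M)^{-i}\le\frac12\log(1/p)$.
\end{proof}

\section{Exploration paths in IPS}
\label{sec:paths}

\subsection{The space of curves}
\label{sub:curves}

Following~\cite{AB}, a \textit{curve} is a continuous map from $[0,1]$ to the
plane, up to reparametrization. The distance between two curves is the infimum of
the uniform distance between their parametrizations. We write $\dim_\cH\gamma$
and $\dim_B\gamma$ for the Hausdorff and upper box dimensions, and
$\alpha(\gamma)$ for the supremum of the H\"older exponents of the
parametrizations of $\gamma$. Every curve satisfies
\begin{equation}
\label{eq:trivial}
\dim_\cH\gamma\le\dim_B\gamma\le\alpha(\gamma)^{-1}.
\end{equation}

A \textit{traversal} of an open annulus $D$ by $\gamma$ is an open time interval
that $\gamma$ maps into $D$ and whose endpoints are mapped to different boundary
circles. Distinct traversals are disjoint, and $k$ separate segments in the sense
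of \cite[Definition~4.2]{TU} give $k$ traversals.

Let $U(z,\rho)$ denote the open disc with center $z$ and radius $\rho$. A random
closed set $\cF\subset[0,1]^2$ has \textit{Property $(\varnothing)$} if there are
$\zeta>1$, $Q>0$ and $q\in(0,1)$ such that
\begin{equation*}
\PP\bigl(\text{$\cF$ meets $\overline U(z_i,\rho_i)$ for every $i\le n$}\bigr)
\le Qq^n
\end{equation*}
whenever $z_1,\dots,z_n\in[0,1]^2$ and the closed discs
$\overline U(z_i,\zeta\rho_i)$ are pairwise disjoint.

\begin{teo}[{\cite[Theorem~3.2]{BBCS}}]
\label{teo:BBCS}
If $\cF$ has Property $(\varnothing)$, there is $s>1$ such that, almost surely,
every connected closed subset of $\cF$ with more than one point has Hausdorff
dimension at least $s$.
\end{teo}

Here is the statement we shall prove. With $c(u)=\eta/2$ it contains
Theorem~\ref{teo:main}, as well as the precise version given in
\cite[Theorem~4.3]{TU}.

\begin{teo}
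\label{teo:precise}
Let $u\in(0,\bar u)$, let $\eta$ be as in Theorem~\ref{teo:H1}, and fix a box $B$.
\begin{enumerate}[(i)]
\item For every $d>2-\eta$ there are parametrizations $f_r$ of $\gamma_r$ and a
tight family of random variables $(\kappa_r)_{r>0}$ such that
\begin{equation*}
|f_r(t)-f_r(t')|\le\kappa_r\,|t-t'|^{1/d}\qquad\text{for all $t,t'\in[0,1]$}.
\end{equation*}
The laws of $(\gamma_r)_{r>0}$ are tight.
\item If $\gamma$ is a limit in law of $\gamma_r$ along a sequence $r\to0$, then
almost surely
\begin{equation*}
1<\dim_\cH\gamma\le\dim_B\gamma=\alpha(\gamma)^{-1}\le2-\eta .
\end{equation*}
\end{enumerate}
\end{teo}

\subsection{Box-crossing events}
\label{sub:box}

\begin{defi}
\label{defi:cross}
A curve \textit{crosses} a stick if it has a subarc that joins the two open
half-planes bounded by the line of the stick, and meets this line only at
interior points of the stick.
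\end{defi}

This rephrases \cite[Definition~4.4]{TU}: at the moment when such a subarc first
enters the second half-plane, it either oscillates or has changed sides, and these
are the two scenarios listed there.

Almost surely the sticks are in general position with respect to any fixed box.
That is, no two are parallel, no three are concurrent, none ends on another or
passes through a corner, and the boundary of the box contains no endpoint of a
stick and no intersection of two sticks. We always assume this.

The hypothesis $u<\bar u$ enters only through the next lemma.

\begin{lema}
\label{lema:p}
For $u\in(0,\bar u)$ there is $p\in(0,1)$ such that, for all $z$ and $a$,
\begin{equation*}
\PP\bigl(\text{some finite union of sticks of $\xi$ contains a path across
$A(a)$}\bigr)\le p .
\end{equation*}
\end{lema}

\begin{proof}
We first recall planar duality: if finitely many sticks contain a top-bottom path
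of a box, then every left-right curve in the box crosses one of them. We may take
the path to be a simple polygonal line $P$, which splits the box into two parts.
Surround each edge of $P$ by a thin open rectangle that meets the line of the
corresponding stick only at interior points of the stick. A curve crossing no
stick stays on one closed side of this line during each visit to the rectangle.
Choose such a side for each visit. When the curve is on $P$, these choices single
out a small half-disc at its position, or a small sector if it is at a corner of
$P$, and hence one of the two parts. When it is off $P$, take the part containing
it. The resulting part is locally constant in time, so the curve cannot go from
the left side to the right side.

Some $u'>u$ satisfies~\eqref{eq:box}. Hence the event that no finite union of
sticks contains a top-bottom path of $[0,4]\times[0,1]$ has probability at least
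$\delta:=\delta(u',4)$ at intensity $u'$. The event is decreasing, so the same
holds at intensity $u$.

By invariance, take $z=0$ and $a=1$. The set $[-2,2]^2\setminus(-1,1)^2$ is
contained in $A(1)$ and is a union of four $4\times1$ boxes. A path across $A(1)$
joins the two long sides of one of these boxes, inside that box. Decreasing events
of a Poisson process are positively correlated, by the Harris inequality
\cite[Theorem~20.4]{LP}. So we may take $p=1-\delta^4$.
\end{proof}

\subsection{Exploration paths and their properties}
\label{sub:paths}

After a translation and a homothety, which only change $r$, we may assume that
$B=[0,w]\times[0,h]\subset[0,1]^2$. Let $\HH$ be the closed lower half-plane, and
set
\begin{equation*}
K_r:=\HH\cup\bigcup_{s\in\xi_r}(s\cap B).
\end{equation*}
The path $\gamma_r$ starts at the origin and walks along the boundary of $K_r$,
keeping $K_r$ on its right. It takes the leftmost turn at each junction and turns
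back at each loose end, including the ends produced by cutting sticks at the left
side of $B$. It stops on its first visit to the top or the right side. This is the
path that \cite[Section~4.3]{TU} obtains by fattening the sticks into ellipses and
letting their width tend to zero.

Like any boundary walk of a face of a finite plane graph, $\gamma_r$ runs along
each side of each edge at most once, and it becomes simple when pushed slightly to
its left. Precisely, parametrizing $\gamma_r$ at constant speed, a thin
neighborhood of $K_r$ provides a continuous map $\Phi:[0,1]^2\to\RR^2$ such that
\begin{equation}
\label{eq:collar}
\Phi(\cdot,0)=\gamma_r,\qquad
\text{and on $[0,1]\times(0,1]$ the map $\Phi$ is injective and avoids $K_r$.}
\end{equation}

\begin{lema}
\label{lema:two}
Let $D$ be an open annulus. Each connected component of $K_r\cap D$ contains the
images of at most two traversals of $D$ by $\gamma_r$.
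\end{lema}

\begin{proof}
Suppose that one component contains the images of three traversals $I_1,I_2,I_3$.
Pick $t_i\in I_i$, and a compact connected subset $C$ of the component containing
the three points $\gamma_r(t_i)$. Shrink $D$ at both circles to an open annulus
$D'\supset C$. If we shrink it little enough, then $\gamma_r$ avoids the outer
circle of $D'$ between $t_i$ and the inner end of $I_i$, and it avoids the inner
circle of $D'$ between $t_i$ and the outer end.

For small $\varepsilon>0$ the same is true of $\Phi(\cdot,\varepsilon)$. So
$\Phi(I_i\times\{\varepsilon\})$ contains a simple arc through
$\Phi(t_i,\varepsilon)$ that joins the two circles of $D'$ and otherwise lies in
$D'$. By~\eqref{eq:collar} these three arcs are disjoint. They cut $D'$ into three
sectors, and the closure of each sector meets only two of the arcs. However,
\begin{equation*}
C\cup\bigcup_{i=1}^3\Phi\bigl(\{t_i\}\times[0,\varepsilon)\bigr)
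\end{equation*}
is a connected subset of $D'$ that avoids the arcs, by~\eqref{eq:collar}, and
whose closure meets all three. This is a contradiction.
\end{proof}

Let $Y(a)$ be the largest number of pairwise disjoint families of sticks of
$\xi_r$, all short at scale $a$, such that the union of each family contains a
path across $A(a)$.

\begin{lema}
\label{lema:count}
If $\gamma_r$ traverses the shell $S=S(a)$ at least $k$ times, then
\begin{equation*}
Y(a)+2W(a)\ge\lceil k/2\rceil-1 .
\end{equation*}
If $S$ misses the bottom side of $B$, the term $-1$ can be omitted.
\end{lema}

\begin{proof}
By Lemma~\ref{lema:two}, at least $\lceil k/2\rceil$ components of $K_r\cap S$
carry a traversal. Discard those that meet $\HH$. There is at most one, because a
half-plane meets an annulus in a connected set. There is none if $S$ misses the
bottom side, since then $\HH\cap S$ is disjoint from $B$ and is either empty or a
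component by itself.

Next discard the components that meet $s\cap B$ for a long stick $s\in\xi_r$. The
set $s\cap B\cap S$ consists of at most two segments, so we lose at most $2W(a)$
components.

In each remaining component, a traversal contains a path across $A(a)$. This path
is covered by sticks that meet $A(a)$ and are not long, hence are short. For a
short stick $s$, the set $s\cap B$ is connected and contained in $S$, so it meets
at most one component. Different components therefore use disjoint families of
short sticks, and at most $Y(a)$ components remain.
\end{proof}

\section{H\"older regularity of exploration paths}
\label{sec:holder}

We begin with the input for the lower bound on the dimension. It has to be stated
for the limit, since Theorem~\ref{teo:BBCS} shows that a polygonal path cannot
have Property $(\varnothing)$. We shall use repeatedly that the curves meeting
finitely many given open sets form an open set of curves. An upper bound for the
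probability of such an event thus passes to limits in law.

\begin{prop}
\label{prop:empty}
Let $\gamma$ be a limit in law of $\gamma_r$ along a sequence $r\to0$. For every
$b>0$, the set $\cF_b:=\gamma([0,1])\cap\{x;\ x_1\ge b\}$ has Property
$(\varnothing)$.
\end{prop}

\begin{proof}
Let $E(z,\rho)$ be the event that three sticks of $\xi$ contained in $U(z,5\rho)$
bound an open triangle $\Delta\supset U(z,2\rho)$. These sticks have radius larger
than $\rho$. Suitable triples contain a nonempty open set, so by invariance
$\PP(E(z,\rho))\ge1-q$ for some $q\in(0,1)$ independent of $z$ and $\rho$.

Suppose that $U(z,5\rho)\subset\{x_1>0\}$ and $r\le\rho$. We claim that $\gamma_r$
avoids $\Delta$ on $E(z,\rho)$. Otherwise $\gamma_r(t)\in\Delta$ for some $t<1$,
and for small $\varepsilon$ the curve $\Phi([0,t]\times\{\varepsilon\})$ meets
$\partial\Delta$. This curve stays in $\{x_1<w,\ 0<x_2<h\}$, because it avoids
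$\HH$ and $\gamma_r$ has not reached the top or the right side by time $t$. The
meeting point therefore lies in $B$, hence in $K_r$, contrary
to~\eqref{eq:collar}.

Now take $\zeta=5$ and $n$ discs as in Property $(\varnothing)$. We may assume
that they all meet $\{x_1\ge b\}$. By disjointness, at most a constant number
$n_0(b)$ of them have $\rho_i\ge b/6$. The others satisfy
$U(z_i,5\rho_i)\subset\{x_1>0\}$, and their events $E(z_i,\rho_i)$ are
independent. So for small $r$, the path $\gamma_r$ meets all the discs
$U(z_i,2\rho_i)$ with probability at most $q^{n-n_0(b)}$. The same bound follows
for $\gamma$.
\end{proof}

\subsection{Proof of Hypothesis \textbf{H1}}
\label{sub:H1}

We use the BK inequality of van den Berg~\cite{vdB} in the following form. Let $E$
be an increasing event for a marked Poisson process of finite intensity in a
bounded region. Then the configuration contains $y$ pairwise disjoint
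subconfigurations in $E$ with probability at most $\PP(E)^y$. The sticks of $\xi_r$
centered in a shell form such a process, so Lemma~\ref{lema:p} gives
\begin{equation}
\label{eq:BK}
\PP\bigl(Y(a)\ge y\bigr)\le p^{y}\qquad\text{for every $y\in\ZZ$},
\end{equation}
the case $y\le0$ being trivial.

\begin{proof}[Proof of Theorem~\ref{teo:H1}]
Take $p$ from Lemma~\ref{lema:p}, and then $M$ from Lemma~\ref{lema:moment}. Put
$\Lambda:=M^2$ and define $\eta$ by $\Lambda^{-\eta}=p^{1/8}$. Since $M\ge1/p$, we
have $\eta\in(0,1)$. Let $m:=\lfloor\log_\Lambda(l_2/l_1)\rfloor$. We may assume
that $m\ge1$, as otherwise \eqref{eq:H1} is trivial.

The shells at the scales $a_j:=l_1M^{2j-1}$, $1\le j\le m$, are disjoint and
contained in $D(z;l_1,l_2)$. Write $Y_j=Y(a_j)$ and $W_j=W(a_j)$. Let
$n:=\lceil k/2\rceil$ if the annulus misses the bottom side, and
$n:=\lceil k/2\rceil-1$ otherwise. By the proviso, $n\ge1$ and $n\ge k/4$. Each
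traversal of the annulus contains a traversal of every shell. So by
Lemma~\ref{lema:count}, the event in~\eqref{eq:H1} implies that $Y_j\ge n-2W_j$
for all $j$.

A stick that is long at some scale $a_j$ is contained in none of the shells. Hence
$Y_1,\dots,Y_m$ and the vector $(W_1,\dots,W_m)$ depend on disjoint sets of
sticks, and they are independent. Conditioning on this vector, and then
using~\eqref{eq:BK} and Lemma~\ref{lema:moment}, we get
\begin{equation*}
\PP\bigl(Y_j\ge n-2W_j\text{ for all }j\bigr)
\le\EE\Bigl[\,\prod_{j=1}^mp^{\,n-2W_j}\Bigr]
\le p^{(n-1/2)m}\le p^{km/8}=\Lambda^{-\eta km}.
\end{equation*}
It remains to note that $\Lambda^{-m}\le\Lambda l_1/l_2$.
\end{proof}

\subsection{Tightness and dimension bounds}
\label{sub:tight}

Let $z$ be a point at height $y>\rho$. If $\gamma_r$ meets $U(z,\rho)$, then it
traverses $D(z;\rho,y)$, since it starts at height $0$. This annulus misses the
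bottom side, so Theorem~\ref{teo:H1} gives
\begin{equation}
\label{eq:hit}
\PP\bigl(\text{$\gamma_r$ meets $U(z,\rho)$}\bigr)\le(\Lambda\rho/y)^\eta .
\end{equation}
The bound is trivial for $0<y\le\rho$.

Set $L:=2\Lambda$ and $G_n:=2^{-n}\ZZ^2\cap[0,1]^2$ for $n\ge1$. The discs
$U(z,2^{-n})$, $z\in G_n$, cover $B$. For a curve $\gamma$ in $B$, let
$H_n(\gamma)$ be the number of these discs that it meets. Let $T_n(\gamma)$ be the
largest $k\ge0$ for which there are $z\in G_n$ and times $t_0<\dots<t_k$ at which
$|\gamma-z|$ is alternately smaller than $2^{-n}$ and larger than $L2^{-n}$. Both
counts are defined by strict inequalities, so they are lower semicontinuous on the
space of curves.

For $d\ge1$, the \textit{$d$-variation} $V_d(\gamma)$ is the supremum of
$\sum_i|\gamma(t_{i+1})-\gamma(t_i)|^d$ over all partitions of $[0,1]$.

\begin{lema}
\label{lema:variation}
Every curve $\gamma$ in $B$ satisfies
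\begin{equation*}
V_d(\gamma)\le(2L+2)^d\sum_{n\ge1}2^{-nd}H_n(\gamma)\,T_n(\gamma).
\end{equation*}
If $V_d(\gamma)<\infty$, then $\gamma$ has a $1/d$-H\"older parametrization with
constant $(1+V_d(\gamma))^{1/d}$.
\end{lema}

\begin{proof}
Fix a partition. An increment longer than $(L+1)2^{-n}$ starts in some disc
$U(z,2^{-n})$ with $z\in G_n$, and ends at distance more than $L2^{-n}$ from $z$.
At most $T_n$ such increments start in a given disc, so there are at most $H_nT_n$
in all. Every nonzero increment has length in
$\bigl((L+1)2^{-n},(2L+2)2^{-n}\bigr]$ for some $n\ge1$. Summing over $n$ gives
the inequality.

If $V_d(\gamma)<\infty$, the $d$-variation $v(t)$ of $\gamma$ on $[0,t]$ is
continuous in $t$ \cite[Chapter~5]{FV}. It satisfies
$|\gamma(t')-\gamma(t)|^d\le v(t')-v(t)$ for $t<t'$. Take $(t+v(t))/(1+v(1))$ as
the new time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:precise}]
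Below, $C$ denotes constants depending only on $u$. Summing~\eqref{eq:hit} over
the rows of $G_n$, and bounding the probabilities on the bottom row by $1$, we get
\begin{equation*}
\EE H_n(\gamma_r)\le(2^n+1)\Bigl(1+\sum_{i=1}^{2^n}(\Lambda/i)^\eta\Bigr)
\le C\,2^{(2-\eta)n}.
\end{equation*}
Theorem~\ref{teo:H1} and a union bound over $G_n$ give
$\PP(T_n(\gamma_r)\ge k)\le4^{n+1}2^{-\eta k}$ for $k\ge3$. Hence
$\EE T_n(\gamma_r)\le Cn$. The lower semicontinuous functional
\begin{equation*}
Z:=\sum_{n\ge1}n^{-3}\bigl(T_n+2^{-(2-\eta)n}H_n\bigr)
\end{equation*}
therefore satisfies $\sup_{r>0}\EE Z(\gamma_r)<\infty$. By its definition,
\begin{equation}
\label{eq:Z}
T_n\le n^3Z\qquad\text{and}\qquad H_n\le n^3\,2^{(2-\eta)n}Z .
\end{equation}

\smallskip\noindent
\textbf{Tightness.}
Let $d>2-\eta$. Lemma~\ref{lema:variation} and~\eqref{eq:Z} give $V_d\le C_dZ^2$,
where $C_d$ depends only on $u$ and $d$. We may thus take
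$\kappa_r:=(1+C_dZ(\gamma_r)^2)^{1/d}$, which is a tight family. By the
Arzel\`a--Ascoli theorem, the curves in $B$ that admit a $1/d$-H\"older
parametrization with a given constant form a compact set. This proves (i).

\smallskip\noindent
\textbf{Upper bound.}
Let $\gamma$ be as in (ii). Lower semicontinuity gives $\EE Z(\gamma)<\infty$, so
$Z(\gamma)<\infty$ almost surely. By~\eqref{eq:Z},
\begin{equation*}
\dim_B\gamma=\limsup_{n\to\infty}\,n^{-1}\log_2H_n(\gamma)\le2-\eta .
\end{equation*}
Like each $\gamma_r$, the curve $\gamma$ joins the origin to the top or the right
side of $B$, so $\dim_B\gamma\ge1$. Since $T_n(\gamma)$ grows at most
polynomially, the series in Lemma~\ref{lema:variation} converges for every
$d>\dim_B\gamma$. Hence $\alpha(\gamma)^{-1}\le\dim_B\gamma$, and equality holds
by~\eqref{eq:trivial}.

\smallskip\noindent
\textbf{Lower bound.}
The bound~\eqref{eq:hit} passes to $\gamma$. Taking $z=(0,h)$ and $\rho\to0$, we
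see that $\gamma$ almost surely avoids the upper left corner. Its endpoint
therefore has positive first coordinate, larger than some rational $b>0$. The part
of $\gamma$ after its last visit to $\{x_1=b\}$ is a connected closed subset of
$\cF_b$ with more than one point. Proposition~\ref{prop:empty} and
Theorem~\ref{teo:BBCS}, applied to all rational $b>0$, give $\dim_\cH\gamma>1$
almost surely.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~Aizenman and A.~Burchard.
H\"older regularity and dimension bounds for random curves.
\textit{Duke Math. J.} 99 (1999), 419--453.

\bibitem{ABRW}
J.~Aru, P.~Bordereau, S.~Rohde and B.~Werness.
Conformal uniformization of the CLE carpet.
arXiv:2612.27200, 2026.

\bibitem{BW}
T.~Bai and Y.~Wan.
On the crossing estimates for simple conformal loop ensembles.
arXiv:2106.11088, 2021.

\bibitem{BBCS}
A.-L.~Basdevant, G.~Blanc, N.~Curien and A.~Singh.
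Fractal properties of the frontier in Poissonian coloring.
\textit{ALEA Lat. Am. J. Probab. Math. Stat.}; arXiv:2302.07254.

\bibitem{vdB}
J.~van den Berg.
A note on disjoint-occurrence inequalities for marked Poisson point processes.
\textit{J. Appl. Probab.} 33 (1996), 420--426.

\bibitem{FV}
P.~Friz and N.~Victoir.
\textit{Multidimensional Stochastic Processes as Rough Paths}.
Cambridge University Press, 2010.

\bibitem{grimmett}
G.~Grimmett.
\textit{Percolation}. Second edition, Springer, 1999.

\bibitem{LP}
G.~Last and M.~Penrose.
\textit{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{meester}
R.~Meester and R.~Roy.
\textit{Continuum Percolation}.
Cambridge University Press, 1996.

\bibitem{NW}
S.~Nacu and W.~Werner.
Random soups, carpets and fractal dimensions.
\textit{J. Lond. Math. Soc.} 83 (2011), 789--809.

\bibitem{SW}
S.~Sheffield and W.~Werner.
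Conformal loop ensembles: the Markovian characterization and the loop-soup
construction.
\textit{Ann. of Math.} 176 (2012), 1827--1917.

\bibitem{ellipses}
A.~Teixeira and D.~Ungaretti.
Ellipses percolation.
\textit{J. Stat. Phys.} 168 (2017), 369--393.

\bibitem{TU}
A.~Teixeira and D.~Ungaretti.
Holder continuity of interfaces for scale-invariant Poisson stick soup.
arXiv:2601.19546, 2026.

\end{thebibliography}

\end{document}
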